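\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\K}{\mathcal{K}_{\ell}}
\newcommand{\dD}{d_{\mathcal{D}}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\textsc{A Short Proof of Quantitative Central Limit Theorems
for Random Eigenfunctions on $\Sd$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quantitative Central Limit Theorems of
Marinucci and Rossi for Hermite, polynomial and square integrable
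transforms of Gaussian eigenfunctions on $\Sd$, $d\ge2$. Once the powers of
the covariance are expanded in Gegenbauer polynomials, variances and
contraction norms become finite sums of nonnegative terms. Dougall's
classical formula for the integral of three Gegenbauer polynomials then
controls both. The argument uses no Bessel asymptotics and no $6j$ symbols,
and it includes the lower bound for the variances of odd order, which the
original paper left as a conjecture. All our rates are at least as fast as
the original ones. For $d\ge3$ we obtain $O(\ell^{-(d-1)/2})$ for every
Hermite order.

\begin{itemize}
\item \textbf{Keywords and Phrases:} Random Spherical Harmonics,
Polyspectra, Linearization Formula, Stein-Malliavin Bounds, Excursion Volume
\item \textbf{AMS Classification:} 60G60; 60F05, 33C45, 42C10
\end{itemize}
\end{abstract}

\section{Introduction}

Gaussian Laplace eigenfunctions on the sphere are the compact counterpart of
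Berry's random waves \cite{Berry}. They also arise in the harmonic analysis
of isotropic fields, with applications to cosmological data \cite{MPbook}.
Their simplest geometric statistics, such as excursion volumes, are
integrals of a function of the field. The Wiener chaos expansion reduces
these to integrals of Hermite polynomials, whose high energy behaviour is
therefore a basic question.

On $\mathbb S^2$ this question was studied by Marinucci and Wigman
\cite{MW11,MW14}, after earlier work on the third order in \cite{M08}.
Marinucci and Rossi \cite{MR} obtained rates of Gaussian approximation in
every dimension. Rossi \cite{Ro} then improved the rate at the third order.
Grotto, Maini and Todino \cite{GMT} proved that the limiting variance
constants are positive at all odd orders, a fact which the argument of
\cite{MR} needs and which had been conjectured there. See \cite{CGR} for
total variation bounds for smooth transforms, and \cite{Gr} for the
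Euclidean model.

Taken together, these proofs use Hilb's asymptotic formula with its error
terms, integrals of powers of Bessel functions, densities of Pearson's
random walk, Wigner's $3j$ and $6j$ symbols, and separate estimates for the
contractions of each order up to seven. The purpose of this note is to
replace all of this by one textbook identity and a few elementary sums.

\subsection{Main results}

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if
$A\ll B\ll A$. Constants may depend on $d$ and on the transform under study
(in particular on its order $q$), but never on $\ell$ or on a summation
index. We set $\br{k}:=k+1$ and let $\mathcal N$ be a standard Gaussian
variable. The symbol $\dD$ stands for any of the Kolmogorov, Total Variation
and Wasserstein distances $d_K,d_{TV},d_W$. These are the suprema of
$|\E\varphi(X)-\E\varphi(Y)|$ over indicators of half-lines, indicators of
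Borel sets and $1$-Lipschitz functions respectively. Finally, $dx$ is the
uniform \emph{probability} measure on $\Sd$; this normalization has no
effect on standardized variables.

Fix $d\ge2$ and put $\lambda:=(d-1)/2$. Let $(Y_{k,m})_{m=1}^{n_k}$ be a
real orthonormal basis of the spherical harmonics of degree $k$, so that
$n_k\asymp\br{k}^{d-1}$. Let $G_k:=C_k^{\lambda}/C_k^{\lambda}(1)$ be the
normalized Gegenbauer polynomial. The random eigenfunction of degree $\ell$
is
\[
T_\ell(x):=\frac1{\sqrt{n_\ell}}\sum_{m=1}^{n_\ell}\xi_mY_{\ell,m}(x)\ ,
\qquad x\in\Sd\ ,
\]
where the $\xi_m$ are independent standard Gaussians. Its covariance is
$G_\ell(x\cdot y)$. With $H_q$ the monic Hermite polynomials orthogonal for
the law of $\mathcal N$, define
\[
h_{\ell;q}:=\int_{\Sd}H_q(T_\ell(x))\,dx\ .
\]
This variable vanishes if $q=1$, and also if $\ell$ and $q$ are both odd. As
in \cite{MR}, \emph{we assume throughout that $\ell\ge2$ is even}. The
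following is all we need to know about the variances.

\begin{prop}\label{variance}
We have $\Var[h_{\ell;2}]=2/n_\ell$, and $\Var[h_{\ell;q}]\gg\ell^{-d}$ for
every $q\ge3$. Moreover $\Var[h_{\ell;4}]\asymp\ell^{-2}\log\ell$ for $d=2$,
and $\Var[h_{\ell;4}]\asymp\ell^{-d}$ for $d\ge3$.
\end{prop}

The main result is a sharper form of \cite[Theorem 1.2]{MR}. (Statement
numbers refer to the first arXiv version of that paper.)

\begin{theorem}\label{main}
For all $d,q\ge2$,
\[
\dD\bigg(\frac{h_{\ell;q}}{\sqrt{\Var[h_{\ell;q}]}},\mathcal N\bigg)
=O(\rho_\ell(q))\ ,\qquad
\rho_\ell(q):=
\begin{cases}
\ell^{-(d-1)/2} & d\ge3\ \text{ or }\ q\le3,\\
(\log\ell)^{-1} & d=2,\ q=4,\\
\ell^{-1/2}\log\ell & d=2,\ q\ge5.
\end{cases}
\]
In particular, the Central Limit Theorem holds for every such pair $(d,q)$.
\end{theorem}

\begin{remark}
The rates in \cite{MR} agree with ours for $q=2$, and for $d=2$, $q=3,4$.
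In all other cases they are slower. For $d=2$ they are $\ell^{-1/4}\log\ell$
if $q=5,6$ and $\ell^{-1/4}$ if $q\ge7$. For $d\ge3$ they are
$\ell^{-(d-5)/4}$, $\ell^{-(d-3)/4}$ and $\ell^{-(d-1)/4}$ for $q=3$, $q=4$
and $q\ge5$ respectively, and so give no limit theorem for
$(d,q)=(3,3),(4,3),(5,3),(3,4)$. Our rate for $q=3$ is the one found in
\cite{Ro}.
\end{remark}

The other two theorems of \cite{MR} follow from the same estimates. Up to an
additive constant, the integral of a polynomial in $T_\ell$ has the form
\[
Z_\ell=\sum_{q=2}^Q\beta_qh_{\ell;q}\ ,
\]
and we assume that the coefficients $\beta_q$ are fixed and not all zero.

\begin{theorem}\label{poly}
We have
\[
\dD\bigg(\frac{Z_\ell}{\sqrt{\Var[Z_\ell]}},\mathcal N\bigg)\ll
\begin{cases}
\ell^{-(d-1)/2} & \text{if }\beta_2\ne0,\\
\max_{q:\beta_q\ne0}\rho_\ell(q) & \text{if }\beta_2=0.
\end{cases}
\]
\end{theorem}

For a measurable $M:\R\to\R$ with $\E[M(\mathcal N)^2]<\infty$, put
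\[
S_\ell(M):=\int_{\Sd}M(T_\ell(x))\,dx\ ,\qquad
J_q(M):=\E[M(\mathcal N)H_q(\mathcal N)]\ .
\]

\begin{theorem}\label{general}
If $J_2(M)\ne0$, then
\[
d_W\bigg(\frac{S_\ell(M)-\E[S_\ell(M)]}{\sqrt{\Var[S_\ell(M)]}},
\mathcal N\bigg)=O(\ell^{-1/2})\ .
\]
\end{theorem}

The proof of Theorem \ref{main} rests on three observations. First, the
contraction of order one has norm \emph{exactly} $n_\ell^{-1/2}$ times the
squared norm of the kernel, for every $q$. Second, since $|G_\ell|\le1$, all
the other contractions are controlled by the Gegenbauer coefficients of
$G_\ell^2$, which are explicit. Third, the coefficients of $G_\ell^q$ obey a
recursion with nonnegative terms, so that discarding terms gives a lower
bound for the variance, whatever the parity of $q$.

Beyond standard facts on spherical harmonics and Wiener chaos, we quote two
results: the general Nourdin-Peccati bound, which is also the starting point
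of \cite{MR}, and Dougall's formula. Both are stated in \S2. Bernstein's
inequality for Legendre polynomials is used once, for Theorem \ref{general}
with $d=2$. We do not recover the leading constants of the variances
computed in \cite{MW11,MR}; none of the three theorems requires them.

\begin{remark}
Several ingredients have precedents. The reduction to integrals over four
points, and the route from Hermite polynomials to general transforms in
\S\S5--6, follow \cite{MR}. Working with the harmonic coefficients of powers
of the covariance, viewed as a random walk on the set of degrees, is an idea
of Marinucci and Peccati \cite{MP08,MP10}. For $d=2$, Dougall's formula is
the closed form of a squared $3j$ symbol, and such symbols were used for
$q=3,4$ in \cite{M08,MW14}. For $q=3$, the first contraction was evaluated
in \cite{Ro} through Clebsch-Gordan sums. Di Lillo, Maini and Marinucci
\cite[\S2.2]{DMM} note that linearization makes the odd moments of $G_\ell$
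positive for each even $\ell$. Our lower bound is a quantitative form of
that remark, and a discrete analogue of the induction in \cite{GMT}. What we
add is the observation that these coefficients suffice for the whole proof,
in every dimension and at every order.
\end{remark}

\section{Background}

\subsection{The Stein-Malliavin bound}

Let $H=\R^n$ and let $\xi$ be a standard Gaussian vector in $H$. The
multiple integral $I_q$ is the linear map on symmetric tensors in
$H^{\otimes q}$ such that $I_q(f^{\otimes q})=H_q(f\cdot\xi)$ for unit
vectors $f$. Integrals of different orders are orthogonal, and
$\E[I_q(u)^2]=q!\|u\|^2$. The contraction $\otimes_r$ is the bilinear map
such that
\begin{equation}\label{contr}
f^{\otimes p}\otimes_rg^{\otimes q}
=(f\cdot g)^r\,f^{\otimes(p-r)}\otimes g^{\otimes(q-r)}\ .
\end{equation}

\begin{prop}[Nourdin and Peccati]\label{NP}
Let $F=\sum_{q=2}^QI_q(u_q)$ have variance $\sigma^2>0$. Then
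\[
\dD(F/\sigma,\mathcal N)\le\frac{C_Q}{\sigma^2}\,
\max\big\{\|u_p\otimes_ru_q\|\ :\ 2\le p\le q\le Q,\ 1\le r\le p,\ r<q\big\}\ ,
\]
where $C_Q$ depends only on $Q$.
\end{prop}

To obtain this form from \cite{NPbook}, note that $F$ has a density, being a
nonconstant polynomial in $\xi$. Theorem 5.1.3 there bounds each distance by
$2\sigma^{-2}\E|\sigma^2-\Gamma|$, where
$\Gamma=\langle DF,-DL^{-1}F\rangle_H$. By the product formula
\cite[Theorem 2.7.10]{NPbook},
\[
\Gamma=\sum_{p,q=2}^Q\sum_{r=1}^{p\wedge q}
p\,(r-1)!\binom{p-1}{r-1}\binom{q-1}{r-1}
I_{p+q-2r}(u_p\widetilde\otimes_ru_q)\ .
\]
The terms with $p=q=r$ add up to $\sigma^2$. The others are bounded in
$L^2$ by the isometry, since the symmetrization (denoted by a tilde) does
not increase norms.

\subsection{Products of Gegenbauer polynomials}

The addition formula $\sum_mY_{k,m}(x)Y_{k,m}(y)=n_kG_k(x\cdot y)$
\cite[\S9.6]{AAR} gives $|G_k|\le1$ on $[-1,1]$ and
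\begin{equation}\label{repro}
\int_{\Sd}G_j(x\cdot y)G_k(y\cdot z)\,dy
=\frac{\delta_{jk}}{n_k}\,G_k(x\cdot z)\ .
\end{equation}
Let $\nu$ be the law of $x\cdot y$ for fixed $x$ and uniform $y$, so that
$\int G_jG_k\,d\nu=\delta_{jk}/n_k$. Omitting $\ell$ from the notation, we
put for $r\ge0$
\[
a_r(k):=\int G_\ell^r\,G_k\,d\nu\ ,\qquad m_r:=a_r(0)=\int G_\ell^r\,d\nu\ .
\]
Orthogonality gives the finite expansions
\begin{equation}\label{expand}
G_\ell^r=\sum_kn_k\,a_r(k)\,G_k\ ,\qquad m_{2r}=\sum_kn_k\,a_r(k)^2\ ,
\end{equation}
and the values
\begin{equation}\label{easy}
a_0(k)=\delta_{k0}\ ,\quad a_1(k)=\frac{\delta_{k\ell}}{n_\ell}\ ,\quad
a_r(\ell)=m_{r+1}\ ,\quad m_1=0\ ,\quad m_2=\frac1{n_\ell}\ .
\end{equation}
Since $|G_\ell|\le1$, we also have $m_q\le m_p$ whenever $p$ is even and
$q\ge p$.

Now set $A_k:=(\lambda)_k/k!$ and $B_k:=(2\lambda)_k/k!$, where
$(t)_k=\Gamma(t+k)/\Gamma(t)$.

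\begin{prop}[Dougall]\label{dougall}
Let $i,j,k\ge0$ be integers and $s:=(i+j+k)/2$. The integral
$\tau(i,j,k):=\int G_iG_jG_k\,d\nu$ vanishes unless $s$ is an integer and
$s\ge\max(i,j,k)$. In that case
\[
\tau(i,j,k)=\frac{\lambda}{s+\lambda}\cdot
\frac{A_{s-i}A_{s-j}A_{s-k}}{A_s}\cdot\frac{B_s}{B_iB_jB_k}\ .
\]
\end{prop}

This is the linearization formula \cite{Do}, \cite[Theorem 6.8.2]{AAR},
rewritten by means of $C_k^\lambda(1)=B_k$ and
$n_k=(k+\lambda)B_k/\lambda$. It shows that $\tau\ge0$. As
$A_k\asymp\br{k}^{\lambda-1}$ and $B_k\asymp\br{k}^{2\lambda-1}$ for all
$k\ge0$, the nonzero values satisfy, uniformly in $i,j,k$,
\begin{equation}\label{size}
\tau(i,j,k)\asymp
\frac{\big(\br{s}\br{s-i}\br{s-j}\br{s-k}\big)^{(d-3)/2}}
{\big(\br{i}\br{j}\br{k}\big)^{d-2}}\ .
\end{equation}

\subsection{The kernel of $h_{\ell;q}$}

The vectors $f_x:=n_\ell^{-1/2}(Y_{\ell,m}(x))_m\in\R^{n_\ell}$ satisfy
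$T_\ell(x)=f_x\cdot\xi$ and $f_x\cdot f_y=G_\ell(x\cdot y)$. In particular
they have unit length, and hence
\begin{equation}\label{kernel}
h_{\ell;q}=I_q(g_q)\ ,\qquad g_q:=\int_{\Sd}f_x^{\otimes q}\,dx\ ,\qquad
\Var[h_{\ell;q}]=q!\,\|g_q\|^2=q!\,m_q\ .
\end{equation}

\section{On the order of the variance}

We first estimate two sums of the coefficients of $G_\ell^2$. The second one
will be used in \S4.

\begin{lemma}\label{sums}
We have
\begin{align*}
m_4&\asymp\ell^{-2}\log\ell\ , & \sum_kn_k\,a_2(k)^4&\ll\ell^{-4}
&&\text{for }d=2\ ,\\
m_4&\ll\ell^{-d}\ , & \sum_kn_k\,a_2(k)^4&\ll\ell^{1-3d}
&&\text{for }d\ge3\ .
\end{align*}
\end{lemma}

\begin{proof}
Recall that $m_4=\sum_kn_ka_2(k)^2$. The coefficient
$a_2(k)=\tau(\ell,\ell,k)$ vanishes unless $k=2j$ with $0\le j\le\ell$. In
that case \eqref{size}, with $s=\ell+j$, reads
\[
a_2(2j)\asymp\frac{\ell^{1-d}}{\br{j}}
\bigg(\frac{\br{\ell-j}}{\ell}\bigg)^{(d-3)/2}\ .
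\]
For $d\ge3$ the last factor is bounded, so
\[
m_4\ll\ell^{2-2d}\sum_{j=0}^\ell\br{j}^{d-3}\ll\ell^{-d}\ ,\qquad
\sum_kn_ka_2(k)^4\ll\ell^{4-4d}\sum_{j=0}^\ell\frac{\br{j}^{d-3}}{\br{j}^2}
\ll\ell^{4-4d}\,\ell^{d-3}=\ell^{1-3d}\ .
\]
For $d=2$ we have instead
\[
n_{2j}\,a_2(2j)^2\asymp\frac1{\ell\,\br{j}\br{\ell-j}}
\asymp\frac1{\ell^2}\bigg(\frac1{\br{j}}+\frac1{\br{\ell-j}}\bigg)\ .
\]
Summing over $j$ gives $m_4\asymp\ell^{-2}\log\ell$. Summing the squares
gives $\sum_kn_k^2a_2(k)^4\ll\ell^{-4}$, which is enough because $n_k\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variance}]
By \eqref{easy}, \eqref{kernel} and Lemma \ref{sums}, it remains to show
that $m_q\gg\ell^{-d}$ for $q\ge3$. Multiplying the expansion of $G_\ell^r$
by $G_\ell G_k$ and integrating, we get
\begin{equation}\label{rec}
a_{r+1}(k)=\sum_jn_j\,\tau(\ell,j,k)\,a_r(j)\ .
\end{equation}
By induction, all the $a_r(k)$ are nonnegative.

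Let $W$ be the set of even integers in $[\ell,3\ell/2]$. It contains $\ell$
and has at least $\ell/4$ elements. If $j,k\in W$, then $s=(\ell+j+k)/2$ is
an integer, and $s$, $s-\ell$, $s-j$, $s-k$ all lie in $[\ell/4,2\ell]$.
Thus \eqref{size} gives
\[
\tau(\ell,j,k)\asymp\ell^{2(d-3)-3(d-2)}=\ell^{-d}\ ,\qquad j,k\in W\ .
\]
In particular $\min_Wa_2\gg\ell^{-d}$. Keeping only the terms $j\in W$ in
\eqref{rec}, we find
\[
\min_Wa_{r+1}\gg\ell\cdot\ell^{d-1}\cdot\ell^{-d}\cdot\min_Wa_r=\min_Wa_r\ .
\]
After $q-3$ steps this yields $m_q=a_{q-1}(\ell)\gg\ell^{-d}$.
\end{proof}

\section{Rates of convergence for $h_{\ell;q}$}

The contraction norms can be written in terms of the same coefficients.

\begin{lemma}\label{trace}
For $1\le r\le p\le q$,
\begin{align}
\|g_p\otimes_rg_q\|^2
&=\int_{(\Sd)^4}G_\ell(x\cdot y)^r\,G_\ell(y\cdot z)^{q-r}\,
G_\ell(z\cdot w)^r\,G_\ell(w\cdot x)^{p-r}\,dx\,dy\,dz\,dw\label{cycle}\\
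&=\sum_kn_k\,a_r(k)^2\,a_{p-r}(k)\,a_{q-r}(k)\ .\label{spectral}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{contr} and \eqref{kernel},
\[
g_p\otimes_rg_q=\int_{(\Sd)^2}G_\ell(x\cdot y)^r\,
f_x^{\otimes(p-r)}\otimes f_y^{\otimes(q-r)}\,dx\,dy\ .
\]
Taking the inner product with the same expression in the variables $(w,z)$
gives \eqref{cycle}. Now expand the four factors by \eqref{expand} and
integrate in $y,z,w$ by \eqref{repro}. A term survives only if its four
degrees have a common value $k$, and then it carries the weight
$n_k^4\,n_k^{-3}\,G_k(1)=n_k$.
\end{proof}

For $1\le r\le q-1$ we write
\[
\K(q;r):=\|g_q\otimes_rg_q\|^2=\sum_kn_k\,a_r(k)^2\,a_{q-r}(k)^2\ .
\]

\begin{prop}\label{K}
For all $q\ge2$ and $1\le r\le q-1$, we have
$\sqrt{\K(q;r)}\ll\rho_\ell(q)\,m_q$.
\end{prop}

\begin{proof}
By symmetry we may assume $r\le q-r$. If $r=1$, then by \eqref{easy} only
the term $k=\ell$ contributes, and
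\begin{equation}\label{first}
\K(q;1)=\frac{m_q^2}{n_\ell}\ .
\end{equation}
This suffices, since $n_\ell^{-1/2}\asymp\ell^{-(d-1)/2}\ll\rho_\ell(q)$.

Let $r\ge2$, so that $q\ge4$. All four exponents in \eqref{cycle} are now at
least $2$. As $|G_\ell|\le1$, it follows that
\[
\K(q;r)\le\K(4;2)=\sum_kn_k\,a_2(k)^4\ .
\]
We apply Lemma \ref{sums} and Proposition \ref{variance}. For $d\ge3$ they
give
\[
\frac{\sqrt{\K(q;r)}}{m_q}\ll\ell^{(1-3d)/2}\,\ell^{d}=\ell^{-(d-1)/2}\ ,
\]
and for $d=2$, $q=4$ they give $\sqrt{\K(4;2)}/m_4\ll(\log\ell)^{-1}$.

In the remaining case $d=2$, $q\ge5$, we have $q-r\ge3$. By the
Cauchy-Schwarz inequality,
$a_{q-r}(k)^2\le\big(\int|G_\ell|^3\,d\nu\big)^2\le m_2m_4$ for every $k$.
Hence, by \eqref{expand},
\[
\K(q;r)\le m_2\,m_4\,m_{2r}\le\frac{m_4^2}{n_\ell}\ .
\]
Since $m_4/m_q\ll\log\ell$ and $n_\ell\asymp\ell$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
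By Proposition \ref{NP} and \eqref{kernel}, the distance is
$\ll\max_r\sqrt{\K(q;r)}/m_q$. This is $O(\rho_\ell(q))$ by Proposition
\ref{K}.
\end{proof}

\section{Polynomial transforms}

For a sum of several chaoses we must also bound the mixed contractions. They
turn out to be no larger than the ones already estimated.

\begin{proof}[Proof of Theorem \ref{poly}]
If $1\le r<p\le q$, the Cauchy-Schwarz inequality in \eqref{spectral} gives
\[
\|g_p\otimes_rg_q\|^2\le\sqrt{\K(p;r)\,\K(q;r)}\ .
\]
If $r=p<q$, only the term $k=0$ contributes to \eqref{spectral}. Since
$m_j\le1/n_\ell$ for all $j\ge1$, we get from \eqref{first}
\[
\|g_p\otimes_pg_q\|^2=m_p^2\,m_{q-p}\le\K(p;1)\ .
\]
Put $\sigma^2:=\Var[Z_\ell]=\sum_q\beta_q^2\,q!\,m_q$. Propositions \ref{NP}
and \ref{K} now yield
\begin{equation}\label{polybound}
\dD(Z_\ell/\sigma,\mathcal N)\ll
\max_{q:\beta_q\ne0}\rho_\ell(q)\,\frac{m_q}{\sigma^2}\ .
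\end{equation}
Each ratio $m_q/\sigma^2$ in this maximum is bounded. This proves the
theorem unless $d=2$ and $\beta_2\ne0$. In that case the terms $q=2,3$ are
again $O(\ell^{-1/2})$. For $q\ge4$ we use $\rho_\ell(q)\ll1$ and
$m_q/\sigma^2\ll m_4/m_2\ll\ell^{-1}\log\ell\ll\ell^{-1/2}$.
\end{proof}

\section{Square integrable transforms and excursion volumes}

We truncate the Hermite expansion after the fifth term. The tail is governed
by the bound
\begin{equation}\label{m6}
m_6\ll\ell^{-d}\ .
\end{equation}
For $d\ge3$ this follows from $m_6\le m_4$ and Lemma \ref{sums}. For $d=2$,
$G_\ell$ is the Legendre polynomial, and Bernstein's inequality
\cite[Theorem 7.3.3]{Sz} states that
$G_\ell(\cos\vartheta)^2\le2/(\pi\ell\sin\vartheta)$ for $0<\vartheta<\pi$.
Therefore
\[
m_6=\int_0^{\pi/2}G_\ell(\cos\vartheta)^6\sin\vartheta\,d\vartheta
\ll\int_0^{1/\ell}\vartheta\,d\vartheta
+\ell^{-3}\int_{1/\ell}^{\pi/2}\vartheta^{-2}\,d\vartheta\ll\ell^{-2}\ .
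\]

\begin{proof}[Proof of Theorem \ref{general}]
By Jensen's inequality, $\E[S_\ell(M)^2]\le\E[M(\mathcal N)^2]$ for every
$M$. The Hermite series of $M$ may thus be integrated term by term in $L^2$.
This gives the orthogonal decomposition
$S_\ell(M)-\E[S_\ell(M)]=Z_\ell+U_\ell$, where
\[
Z_\ell:=\sum_{q=2}^5\frac{J_q(M)}{q!}\,h_{\ell;q}\ ,\qquad
U_\ell:=\sum_{q\ge6}\frac{J_q(M)}{q!}\,h_{\ell;q}\ .
\]
Let $\sigma$, $\sigma_Z$, $\sigma_U$ be the standard deviations of
$S_\ell(M)$, $Z_\ell$, $U_\ell$. By \eqref{m6} and the assumption
$J_2(M)\ne0$,
\[
\sigma_U^2=\sum_{q\ge6}\frac{J_q(M)^2}{q!}\,m_q
\le m_6\,\E[M(\mathcal N)^2]\ll\ell^{-d}\ ,\qquad
\sigma^2\ge\frac{J_2(M)^2}{2n_\ell}\gg\ell^{1-d}\ .
\]
Since $0\le\sigma-\sigma_Z\le\sigma_U$, we obtain
\[
d_W\Big(\frac{Z_\ell+U_\ell}{\sigma},\frac{Z_\ell}{\sigma_Z}\Big)
\le\E\Big|\frac{Z_\ell+U_\ell}{\sigma}-\frac{Z_\ell}{\sigma_Z}\Big|
\le\frac{\sigma_U}{\sigma}+\frac{\sigma-\sigma_Z}{\sigma}
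\le\frac{2\sigma_U}{\sigma}\ll\ell^{-1/2}\ .
\]
Theorem \ref{poly} gives
$d_W(Z_\ell/\sigma_Z,\mathcal N)\ll\ell^{-(d-1)/2}\le\ell^{-1/2}$, and the
triangle inequality completes the proof.
\end{proof}

Finally, let $V_\ell(z)$ be the fraction of the sphere on which
$T_\ell\le z$, and let $\Phi$ and $\phi$ be the distribution function and
the density of $\mathcal N$. Then $V_\ell(z)=S_\ell(M)$ with $M$ the
indicator of $(-\infty,z]$, for which $J_2(M)=-z\phi(z)$. We thus recover
the application given in \cite{MR}.

\begin{cor}
For every $z\ne0$,
\[
d_W\bigg(\frac{V_\ell(z)-\Phi(z)}{\sqrt{\Var[V_\ell(z)]}},\mathcal N\bigg)
=O(\ell^{-1/2})\ .
\]
\end{cor}

\begin{thebibliography}{99}

\bibitem{AAR} G.E. Andrews, R. Askey, R. Roy, \emph{Special Functions},
Cambridge University Press, 1999.

\bibitem{Berry} M.V. Berry, Regular and irregular semiclassical
wavefunctions, \emph{J. Phys. A} 10 (1977), 2083--2091.

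\bibitem{CGR} L. Caramellino, G. Giorgio, M. Rossi, Convergence in Total
Variation for nonlinear functionals of random hyperspherical harmonics,
\emph{J. Funct. Anal.} 286 (2024), 110239.

\bibitem{DMM} S. Di Lillo, L. Maini, D. Marinucci, Phase transitions in the
fluctuations of functionals of random neural networks, arXiv:2604.19738
(2026).

\bibitem{Do} J. Dougall, A theorem of Sonine in Bessel functions, with two
extensions to spherical harmonics, \emph{Proc. Edinburgh Math. Soc.} 37
(1919), 33--47.

\bibitem{Gr} F. Grotto, The missing central limit theorems for local
functionals of Berry's random wave model, arXiv:2606.06489 (2026).

\bibitem{GMT} F. Grotto, L. Maini, A.P. Todino, Fluctuations of polyspectra
in spherical and Euclidean random wave models, \emph{Electron. Commun.
Probab.} 29 (2024); arXiv:2303.09506.

\bibitem{M08} D. Marinucci, A central limit theorem and higher order results
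for the angular bispectrum, \emph{Probab. Theory Related Fields} 141 (2008),
389--409.

\bibitem{MP08} D. Marinucci, G. Peccati, High-frequency asymptotics for
subordinated isotropic fields on an Abelian compact group,
arXiv:math/0607044 (2006).

\bibitem{MP10} D. Marinucci, G. Peccati, Group representations and
high-resolution central limit theorems for subordinated spherical random
fields, \emph{Bernoulli} 16 (2010); arXiv:0706.2851.

\bibitem{MPbook} D. Marinucci, G. Peccati, \emph{Random Fields on the
Sphere}, Cambridge University Press, 2011.

\bibitem{MR} D. Marinucci, M. Rossi, Stein-Malliavin approximations for
nonlinear functionals of random eigenfunctions on $\mathbb S^d$,
\emph{J. Funct. Anal.} 268 (2015), 2379--2420; arXiv:1405.3449.

\bibitem{MW11} D. Marinucci, I. Wigman, The defect variance of random
spherical harmonics, \emph{J. Phys. A} 44 (2011), 355206.

\bibitem{MW14} D. Marinucci, I. Wigman, On nonlinear functionals of random
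spherical eigenfunctions, \emph{Comm. Math. Phys.} 327 (2014), 849--872.

\bibitem{NPbook} I. Nourdin, G. Peccati, \emph{Normal Approximations with
Malliavin Calculus: From Stein's Method to Universality}, Cambridge
University Press, 2012.

\bibitem{Ro} M. Rossi, The defect of random hyperspherical harmonics,
\emph{J. Theoret. Probab.} 32 (2019); arXiv:1605.03491.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edition,
American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
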